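\documentclass[reqno,10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\bB}{\mathbf B}
\newcommand{\sX}{\mathsf X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\CI}{\cC^\infty}
\newcommand{\CIc}{\cC^\infty_{\mathrm c}}
\newcommand{\pa}{\partial}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\eps}{\epsilon}
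\newcommand{\Dir}{{\mathrm D}}
\newcommand{\chfun}{\mathbf 1}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pfstep}[1]{\smallskip\noindent$\bullet$\ \textit{#1}}

\begin{document}

\title[Multiple eigenvalues of particle-in-well systems]{Optimal Regularity and Splitting of Multiple Eigenvalues of Particle-in-Well Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy levels of a particle in a smooth bounded well of depth $h^{-2}$ tend to the Dirichlet eigenvalues of the well as $h\to0$. Hintz and Moser proved that a level with a simple limit is smooth in $h$ down to $h=0$. We find the optimal regularity without the simplicity assumption. Every eigenvalue branch lies in $W^{2,1}\subset\mathcal C^1$, and it is smooth unless it has infinite order contact with a different branch. On the other hand, in every dimension $d\geq2$ and for every modulus of continuity $\omega$, there are strictly convex wells with a double Dirichlet eigenvalue from which no $\mathcal C^{1,\omega}$ branch emanates. We also show that the Taylor series of the splitting can be prescribed freely. In particular, all orders of splitting occur, which answers a question of Hintz and Moser.

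The positive result comes from a reduction to a smooth family of symmetric matrices. For the examples, we add to the boundary a sequence of ever finer corrugations, each of which sets two further Taylor coefficients of this family.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup and main results}

Let $\Omega\subset\R^d$ be a bounded open set with smooth boundary $\Sigma$. We study the particle-in-well operator
\[
  P_h\coloneqq-\Delta+h^{-2}\chfun_{\Omega^\complement},\qquad h>0,
\]
which is self-adjoint on $L^2(\R^d)$ with domain $H^2(\R^d)$. Below $h^{-2}$, its spectrum consists of eigenvalues $\lambda_1^h\leq\lambda_2^h\leq\cdots$. For each $n$, the eigenvalue $\lambda_n^h$ exists when $h$ is small, and
\begin{equation}\label{EqConv}
  \lim_{h\to0}\lambda_n^h=\lambda_n^\Dir,
\end{equation}
the $n$-th Dirichlet eigenvalue of $\Omega$; see \cite[\S2]{HM}. Hintz and Moser \cite[Theorem~1.1]{HM} proved that $h\mapsto\lambda_n^h$ extends smoothly to $h=0$ if $\lambda_n^\Dir$ is simple. They left the case of multiple eigenvalues open \cite[Appendix~A]{HM}. Our first result covers all multiplicities.

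\begin{thm}[Regularity of eigenvalues of any multiplicity]\label{ThmReg}
Let $\lambda_0=\lambda_n^\Dir=\dots=\lambda_{n+m-1}^\Dir$ have multiplicity $m$. There are $h_0>0$ and real symmetric $m\times m$ matrices $A(h)$, smooth on $[0,h_0]$ and real-analytic on $(0,h_0]$, such that $A(0)=\lambda_0I$ and $A(h)$ has the eigenvalues $\lambda_n^h,\dots,\lambda_{n+m-1}^h$ for $h>0$. These can be labeled by continuous functions $\mu_1,\dots,\mu_m$ on $[0,h_0]$ which are real-analytic on $(0,h_0]$, called branches, with the following properties.
\begin{enumerate}
\item Each $\mu_i$ lies in $W^{2,1}((0,h_0))\subset\cC^1([0,h_0])$. More precisely, $\mu_i$ is the sum of an element of $\CI([0,h_0])$ and a function $\varrho_i$ with
\[
  |\varrho_i(h)|+|\varrho_i'(h)|+\int_0^h|\varrho_i''(t)|\,\dd t=\cO(h^\infty).
\]
\item Suppose that every branch $\mu_k$ with $\mu_k-\mu_i=\cO(h^\infty)$ is identical to $\mu_i$. Then $\mu_i\in\CI([0,h_0])$.
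\end{enumerate}
\end{thm}

For $m=1$, part (2) is the theorem of Hintz--Moser. One would like to drop its hypothesis altogether. Our main result shows that this is impossible, and that in general the derivative of a branch obeys no prescribed modulus of continuity.

A \emph{modulus of continuity} is a nondecreasing function $\omega\colon(0,\infty)\to(0,\infty)$ with $\omega(0+)=0$. We write $\cC^{1,\omega}$ for the space of $\cC^1$ functions with $|\lambda'(s)-\lambda'(t)|\leq C\omega(|s-t|)$ for some $C$. For a positive function $f$ on $\Sph\coloneqq\Sph^{d-1}$, put
\[
  \Omega_f\coloneqq\{ry\colon y\in\Sph,\ 0\leq r<f(y)\}.
\]
This domain is strictly convex when $f$ is $\cC^2$-close to $1$.

\begin{thm}[Optimality]\label{ThmSharp}
Let $d\geq2$, and let $\omega$ be a modulus of continuity. Every neighborhood of $1$ in $\CI(\Sph)$ contains a function $f$ such that the well $\Omega_f$ satisfies $\lambda_1^\Dir<\lambda_2^\Dir=\lambda_3^\Dir<\lambda_4^\Dir$ and has the following properties for all small $h_1>0$.
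\begin{enumerate}
\item There is no $\lambda\in\cC^{1,\omega}([0,h_1])$ with $\lambda(0)=\lambda_2^\Dir$ and $\lambda(h)\in\spec(P_h)$ for $h>0$.
\item There is no continuous map $[0,h_1]\ni h\mapsto u_h\in L^2(\R^d)$ such that $u_h$ is a normalized eigenfunction for $\lambda_2^h$ or $\lambda_3^h$ whenever $h>0$.
\item The gap $\lambda_3^h-\lambda_2^h$ is $\cO(h^\infty)$, but it is positive outside a discrete subset of $(0,h_1]$.
\end{enumerate}
\end{thm}

For $\omega(t)=1/\log(e+t^{-1})$ we obtain branches which lie in no space $\cC^{1,\alpha}$ with $\alpha>0$, and hence in no space $W^{2,p}$ with $p>1$.

Hintz and Moser ask in \cite[Appendix~A]{HM} at which orders $N\in\N\cup\{\infty\}$ a multiple eigenvalue can split. Theorem~\ref{ThmSharp}(3) gives a nontrivial splitting of infinite order. The next result gives every finite order, upon taking the series to be $h^N$.

\begin{thm}[Prescribed splitting]\label{ThmBorel}
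Let $d\geq2$, and let $(b_n)_{n\geq0}$ be any real sequence whose first nonzero term, if there is one, is positive. Then there is a smooth, bounded, strictly convex well with $\lambda_1^\Dir<\lambda_2^\Dir\leq\lambda_3^\Dir<\lambda_4^\Dir$ for which
\[
  \lambda_3^h-\lambda_2^h\sim\sum_{n\geq0}b_nh^n,\qquad h\to0.
\]
It can be chosen as a dilate of $\Omega_f$, with $f$ in any given neighborhood of $1$ in $\CI(\Sph)$.
\end{thm}

\begin{rmk}[Gevrey classes and analytic wells]
Taking $b_0>0$ and letting $b_n$ grow rapidly shows that, already for simple eigenvalues, $\CI$ cannot be replaced by any Gevrey class. Our construction uses smooth cutoffs. We do not know whether all branches are smooth when $\Sigma$ is real-analytic.
\end{rmk}

We briefly describe the construction. For a pair of eigenvalues, the trace-free part of $A(h)$ is encoded by a complex number $B(h)\sim\sum B_nh^n$, and the gap is $|B(h)|$. Theorem~\ref{ThmSharp} requires infinitely many very narrow avoided crossings, and these force all $B_n$ to vanish. To solve this infinite system of equations for $f$, we use perturbations $\xi^{-j}a\cos(\xi\theta)$, where $\theta$ is an angular variable and $\xi\to\infty$. They tend to $0$ in $\cC^{j-1}$. In the limit they do not affect $B_0,\dots,B_{2j-2}$, but they change $(B_{2j-1},B_{2j})$ by a quadratic expression in $a$. Two coefficients must be treated at once because the leading contribution to the even one cancels (Lemma~\ref{LemmaSymb}). The required freedom is provided by a well with threefold symmetry.

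\subsection{Related literature}

The closest earlier work is \cite{HM}, whose Appendix~A computes the first order splitting matrix at the level of quasimodes. Bruneau--Carbou \cite{BC} obtained complete asymptotic expansions of eigenvalues in the large coupling limit for planar configurations in a bounded container. Thus the existence of expansions is not the new point here, and our boundary layer construction in \S\ref{SsBdy} is of the type used in \cite{BC,HM}. A pseudodifferential approach to the resolvent was developed by Agbanusi \cite{Ag}. For the first terms of the splitting in the related Dirichlet limit of Robin eigenvalues, see \cite{BBBT,Og}.

For smooth curves of self-adjoint operators with a common domain and compact resolvent, smoothness of eigenvalues in the absence of infinite order contact is due to Alekseevsky--Kriegl--Losik--Michor \cite{AKLM}. Kriegl--Michor \cite{KM} proved that a twice differentiable labeling always exists. Both papers use narrow avoided crossings to construct curves of $2\times2$ matrices with irregular eigenvalues, and it is this mechanism that Theorem~\ref{ThmSharp} realizes by a well. Their theorems do not apply directly to the singular limit $h\to0$. Once $A(h)$ is constructed, however, our proof of Theorem~\ref{ThmReg} follows the reduction in \cite{AKLM} and uses the classical convexity of sums of eigenvalues; see the survey \cite{PR}.

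The use of submersions to keep control of multiple eigenvalues goes back to Arnold and Colin de Verdi\`ere \cite{CdV}. Producing a prescribed quadratic effect by small, fast oscillations is an idea of Nash \cite{Na}. Among recent results, Chen--Long--Zhang \cite{CLZ} show that all Dirichlet multiplicities occur for smooth star-shaped domains when $d\geq3$, and Buck et al.\ \cite{BFG} construct magnetic double wells with infinitely many exact crossings.

\subsection{Outline}

In \S\ref{SRes} we show that the resolvent is smooth down to $h=0$, and in \S\ref{SReg} we deduce Theorem~\ref{ThmReg}. The effect of a corrugation is computed in \S\ref{SCorr}. The symmetric well is constructed in \S\ref{SBase}. Theorems~\ref{ThmSharp} and~\ref{ThmBorel} are proved in \S\ref{SConstr}.

\subsection{Notation}
\begin{itemize}
\item The pairing $\la u,v\ra=\int uv\,\dd x$ is bilinear. The outward unit normal of $\Sigma$ is $\nu$, and $\delta_\Sigma$ is the distribution given by the surface measure $\dd S$.
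\item $\Psi^n$ is the space of classical pseudodifferential operators of order $n$ on $\Sigma$, and $\sigma_n$ is the principal symbol. For $d=1$, statements about symbols are void.
\item The sign $\sim$ denotes an asymptotic expansion. Constants implicit in $\lesssim$ do not depend on $h$ or $\xi$.
\end{itemize}

\section{Smoothness of the resolvent}\label{SRes}

\subsection{Uniform bounds}

We allow the well to depend on finitely many real parameters $p$ near $0$. Thus $\Omega_p=\Phi_p(\Omega)$, where $\Phi_p$ is a smooth family of diffeomorphisms of $\R^d$ which equal the identity for $p=0$ and outside a fixed compact set. We usually suppress $p$. Let $\gamma\subset\C$ be a positively oriented circle with real center which avoids the Dirichlet spectrum of $\Omega$ and encloses $m$ Dirichlet eigenvalues, counted with multiplicity. Put $R_h(z)=(P_h-z)^{-1}$.

\begin{lemma}[Resolvent bound]\label{LemmaBound}
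For small $h$ and $p$, the circle $\gamma$ encloses exactly $m$ eigenvalues of $P_h$, and $\|R_h(z)\|_{H^{-1}\to H^1}\lesssim1$ uniformly in $p$ and $z\in\gamma$.
\end{lemma}
\begin{proof}
Pullback by $\Phi_p$ changes Rayleigh quotients by a factor $1+\cO(|p|)$, uniformly in $h$. The min-max principle and \eqref{EqConv} give the first claim and a positive lower bound for the distance from $\gamma$ to $\spec(P_h)$. Since $\la(P_h+1)u,\bar u\ra\geq\|u\|_{H^1}^2$, the operator $(P_h+1)^{-1/2}$ has norm at most $1$ from $L^2$ to $H^1$, and by duality from $H^{-1}$ to $L^2$. Now write
\[
  R_h(z)=(P_h+1)^{-1/2}\,\frac{P_h+1}{P_h-z}\,(P_h+1)^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Reduction to the boundary}\label{SsBdy}

For $z$ outside the Dirichlet spectrum, let $K(z)b$ be the solution of $(-\Delta-z)u=0$ in $\Omega$ with $u|_\Sigma=b$, and let $\Lambda(z)b=\pa_\nu K(z)b$. We use the standard facts
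\begin{equation}\label{EqDN}
  \Lambda(z)\in\Psi^1,\qquad\sigma_1(\Lambda(z))(\eta)=|\eta|,\qquad\Lambda(z)-\Lambda(z')\in\Psi^{-1};
\end{equation}
see \cite{LU} and \cite[Chapter~12, Appendix~C]{Ta}. The parametrix construction behind them also shows that $\Lambda$ depends smoothly on $(z,p)$ as an element of $\Psi^1$.

Outside $\Omega$, let $\rho$ be the distance to $\Sigma$. In normal coordinates,
\[
  \Delta=\pa_\rho^2+\kappa(\rho)\pa_\rho+\Delta_\Sigma(\rho),\qquad
  \kappa(\rho)\sim\sum_{l\geq0}\rho^l\kappa_l,\quad\Delta_\Sigma(\rho)\sim\sum_{l\geq0}\rho^l\Delta_l.
\]
Here $\kappa(\rho)$ is the sum of the principal curvatures of the parallel hypersurface, and $\Delta_\Sigma(\rho)$ is its Laplacian. If $\mathsf S$ is the shape operator of $\Sigma$, the metric of the parallel hypersurface is $|(1+\rho\mathsf S)\cdot|^2$. Hence, for all $l$, the function $\kappa_l$ and the coefficients of the second order operator $\Delta_l$ involve at most three derivatives of a parametrization of $\Sigma$.

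With $\hat\rho=\rho/h$ and $\Delta_{-1}\coloneqq0$, we have
\[
  h^2(P_h-z)\sim-\pa_{\hat\rho}^2+1-\sum_{k\geq1}h^kN_k,\qquad
  N_k=\hat\rho^{k-1}\kappa_{k-1}\pa_{\hat\rho}+\hat\rho^{k-2}\Delta_{k-2}+\delta_{k2}z.
\]
The operator $-\pa_{\hat\rho}^2+1$ maps $\hat\rho e^{-\hat\rho}\C[\hat\rho]$ bijectively to $e^{-\hat\rho}\C[\hat\rho]$. For $b\in\CI(\Sigma)$, we can therefore define $E_nb\in e^{-\hat\rho}\CI(\Sigma)[\hat\rho]$ by $E_0b=e^{-\hat\rho}b$ and
\begin{equation}\label{EqRec}
  (-\pa_{\hat\rho}^2+1)E_nb=\sum_{k=1}^nN_kE_{n-k}b,\qquad E_nb|_{\hat\rho=0}=0\qquad(n\geq1).
\end{equation}
Put $L_nb=-\pa_{\hat\rho}E_nb|_{\hat\rho=0}$. Then $L_0=1$ and $L_1=\kappa_0/2$. Finally, define operators $G_n=G_n(z)$ by the identity of formal power series
\begin{equation}\label{EqG}
  \sum_{n\geq0}h^nG_n=\Bigl(h\Lambda+\sum_{n\geq0}h^nL_n\Bigr)^{-1}.
\end{equation}
Assign to the operators $\Lambda$, $\kappa_l$, $\Delta_l$, $z$ the \emph{weights} $1$, $l+1$, $l+2$, $2$. By induction, $L_n$ and $G_n$ are linear combinations, with universal real coefficients, of products of these operators of total weight $n$.

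\begin{lemma}[Symbols]\label{LemmaSymb}
We have $G_n\in\Psi^n$. For $j\geq1$,
\[
  \sigma_{2j}(G_{2j})(\eta)=\binom{1/2}{j}|\eta|^{2j},\qquad G_{2j+1}\in\Psi^{2j}.
\]
The sum $\sum_\pm\sigma_{2j}(G_{2j+1})(\pm\eta)$ is real and independent of $z$.
\end{lemma}
\begin{proof}
The order of each factor is at most its weight, with equality only for $\Lambda$ and $\Delta_0$. So $G_n\in\Psi^n$, and all other factors can be dropped when computing $\sigma_n(G_n)$. After dropping them, the solution of \eqref{EqRec} is $\sum h^nE_n=\exp(-\hat\rho\sqrt{1-h^2\Delta_0})$. Thus
\[
  \sum_nh^n\sigma_n(G_n)=\bigl(h|\eta|+\sqrt{1+h^2|\eta|^2}\bigr)^{-1}=\sqrt{1+h^2|\eta|^2}-h|\eta|,
\]
which proves the displayed claims. By \eqref{EqDN}, $G_n(z)-G_n(z')\in\Psi^{n-2}$, so $\sigma_{2j}(G_{2j+1})$ does not depend on $z$. For real $z$, the operator $G_{2j+1}$ preserves real-valued functions, so its symbols at $\eta$ and $-\eta$ are complex conjugates.
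\end{proof}

\subsection{Smoothness down to \texorpdfstring{$h=0$}{h=0}}

\begin{lemma}[From expansions to smoothness]\label{LemmaInterp}
Let $F(h,q)$ be a Banach space valued function, smooth for small $h>0$ and for $q$ in a finite-dimensional manifold. Suppose that, locally uniformly in $q$, each derivative of $F$ is bounded by some power of $h^{-1}$, and $F\sim\sum h^nF_n(q)$ with smooth $F_n$. Then $F$ extends smoothly to $h=0$.
\end{lemma}
\begin{proof}
Subtracting a Borel sum, we may assume that $F=\cO(h^\infty)$. For a coordinate derivative $\pa$, Taylor's formula on a segment of length $\ell$ gives
\[
  \|\pa F\|\leq2\ell^{-1}\sup\|F\|+\ell\sup\|\pa^2F\|.
\]
Taking $\ell=h^N$ with $N$ large shows that $\pa F=\cO(h^\infty)$. By iteration, all derivatives of $F$ are $\cO(h^\infty)$.
\end{proof}

\begin{prop}[Taylor series of the resolvent]\label{PropRes}
Let $\phi\in\CIc(\Omega)$, and let $b\in\CI(\Sigma)$ depend smoothly on $(z,p)$. Put $u=R_h(z)(\phi+b\delta_\Sigma)$, and let $u^\Dir\in H_0^1(\Omega)$ solve $(-\Delta-z)u^\Dir=\phi$. Then $u\circ\Phi_p|_\Omega\in H^1(\Omega)$ is smooth in $(h,z,p)$ down to $h=0$, for $z\in\gamma$. In the well,
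\begin{equation}\label{EqExp}
  u\sim u^\Dir+K(z)\beta,\qquad\beta\coloneqq\sum_{n\geq0}h^{n+1}G_n(b-\pa_\nu u^\Dir).
\end{equation}
\end{prop}
\begin{proof}
Let $\beta^N$ be the sum over $n<N$ in \eqref{EqExp}, and let $\chi(\rho)$ be a cutoff to a collar of $\Sigma$. Define $u^N\in H^1(\R^d)$ by
\[
  u^N=u^\Dir+K\beta^N\ \text{ in }\Omega,\qquad u^N=\chi(\rho)\sum_{n\leq N}h^nE_n\beta^N\ \text{ in }\Omega^\complement.
\]
Then $(P_h-z)u^N$ equals $\phi$ in $\Omega$. In the exterior it is $\cO(h^N)$ in $L^2$, by \eqref{EqRec} and since $\beta^N=\cO(h)$. The jump of the normal derivative contributes $\delta_\Sigma$ times
\[
  \pa_\nu u^\Dir+\Lambda\beta^N+h^{-1}\sum_{n\leq N}h^nL_n\beta^N=b+\cO(h^N),
\]
by \eqref{EqG}. Lemma~\ref{LemmaBound} gives $\|u-u^N\|_{H^1}=\cO(h^N)$ uniformly in $(z,p)$, which is \eqref{EqExp}. The coefficients are smooth in $(z,p)$.

After pullback by $\Phi_p$, the form of $P_h-z$ defines an operator $H^1\to H^{-1}$ which is smooth in $(z,p)$, affine in $h^{-2}$, and has uniformly bounded inverse. Each derivative of the inverse is therefore bounded by a power of $h^{-1}$, and Lemma~\ref{LemmaInterp} applies.
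\end{proof}

It follows that $u|_\Sigma\in H^{1/2}(\Sigma)$ and the interior normal derivative $\pa_\nu u=\pa_\nu u^\Dir+\Lambda(u|_\Sigma)\in H^{-1/2}(\Sigma)$ are also smooth down to $h=0$, with Taylor coefficients in $\CI(\Sigma)$. For $b=0$, \eqref{EqG} and \eqref{EqExp} give
\begin{equation}\label{EqBC}
  \bigl(1+\tfrac12h\kappa_0\bigr)u|_\Sigma+h\pa_\nu u=\cO(h^3).
\end{equation}

\section{Regularity of the eigenvalues}\label{SReg}

\subsection{The effective matrix}\label{SsEff}

Let $\phi_1,\dots,\phi_m\in\CIc(\Omega)$ be real-valued, and put
\[
  M(h,z)=\bigl(\la R_h(z)\phi_i,\phi_k\ra\bigr)_{i,k}.
\]
By Proposition~\ref{PropRes}, $M\sim\sum h^nM_n$ is smooth in $(h,z,p)$ down to $h=0$. Green's formula gives $\la K\beta,\phi_k\ra=-\int_\Sigma\beta\,\pa_\nu u_k^\Dir\,\dd S$, so
\begin{equation}\label{EqMn}
  (M_0)_{ik}=\la u_i^\Dir,\phi_k\ra,\qquad(M_n)_{ik}=\int_\Sigma\pa_\nu u_k^\Dir\,G_{n-1}\pa_\nu u_i^\Dir\,\dd S\quad(n\geq1).
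\end{equation}
Let $\Pi_h$ be the spectral projection of $P_h$ associated with the interior of $\gamma$, and let $\Pi_0$ be that of the Dirichlet Laplacian. The real symmetric matrices
\begin{equation}\label{EqX}
  \sX_l(h)\coloneqq-\frac1{2\pi i}\oint_\gamma z^lM(h,z)\,\dd z=\bigl(\la P_h^l\Pi_h\phi_i,\Pi_h\phi_k\ra\bigr)_{i,k},\qquad l=0,1,
\end{equation}
are smooth in $(h,p)$ down to $h=0$. They are real-analytic in $h>0$, since $R_h(z)$ is.

Suppose that the $\Pi_0\phi_i$ are linearly independent, that is, $\sX_0(0)>0$. Then for small $h$, the functions $e_i=\sum_k(\sX_0^{-1/2})_{ik}\Pi_h\phi_k$ form an orthonormal basis of the range of $\Pi_h$. In this basis $P_h$ has the matrix
\begin{equation}\label{EqA}
  A\coloneqq\sX_0^{-1/2}\sX_1\sX_0^{-1/2},
\end{equation}
which has the same regularity as the $\sX_l$.

\subsection{Proof of Theorem~\ref{ThmReg}}

Let $\gamma$ enclose only $\lambda_0$, and take the $\phi_i$ to be $L^2$-close to an orthonormal basis of the eigenspace. Then \eqref{EqA} has the stated properties. By Rellich's theorem \cite[Chapter~II, \S6]{Ka}, its eigenvalues and eigenvectors can be chosen real-analytic on $(0,h_0]$. This defines the branches.

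\pfstep{Block decomposition.} We claim that, after shrinking $h_0$, there is an orthogonal change of basis, smooth on $[0,h_0]$ and analytic on $(0,h_0]$, which transforms $A$ into
\begin{equation}\label{EqBlocks}
  \bigoplus_\ell\bigl(\tilde\mu_\ell(h)I+F_\ell(h)\bigr),\qquad\tr F_\ell=0,\quad F_\ell=\cO(h^\infty),
\end{equation}
with $\tilde\mu_\ell$ and $F_\ell$ smooth. If the trace-free part of $A$ is $\cO(h^\infty)$, there is nothing to prove. Otherwise it equals $h^kC(h)$, with $C$ smooth and $C(0)\neq0$ trace-free. Then $C(0)$ has at least two distinct eigenvalues. The corresponding Riesz projections of $C(h)$ are smooth, analytic for $h>0$, and commute with $A(h)$. Applying them to an eigenbasis of $C(0)$ and orthonormalizing splits $A$ into smaller blocks. The claim follows by induction on $m$.

By analyticity, each branch has the form $\tilde\mu_\ell+\varrho$, where $\varrho$ is a branch of one block $F=F_\ell$. Under the hypothesis of part (2), all eigenvalues of $F$ coincide. Then $F=0$, and the branch is smooth.

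\pfstep{Estimate of the remainder.} We have $|\varrho|\leq\|F\|$. Differentiating the eigenvalue equation gives $|\varrho'|\leq\|F'\|$. Both bounds are $\cO(h^\infty)$.

Let $S_k$ be the sum of the $k$ largest eigenvalues of $F$. It is the maximum of $\tr(\Pi F)$ over all orthogonal projections $\Pi$ of rank $k$. Define $\Theta$ by $\Theta''=m\|F''\|$ and $\Theta(0)=\Theta'(0)=0$. Each $\tr(\Pi F)+\Theta$ is convex, and hence so is $S_k+\Theta$. Outside a discrete subset of $(0,h_0]$, the function $S_k$ is analytic and $|S_k'|\leq m\|F'\|$. Its pointwise second derivative thus satisfies
\[
  \int_0^h|S_k''|\,\dd t\leq\int_0^h(S_k+\Theta)''\,\dd t+\Theta'(h)\leq m\|F'(h)\|+2\Theta'(h)=\cO(h^\infty).
\]
Outside a discrete set, $\varrho$ agrees locally with one of the functions $S_k-S_{k-1}$. So $|\varrho''|\leq2\sum_k|S_k''|$ almost everywhere, and part (1) follows. \qed

\section{Corrugating the boundary}\label{SCorr}

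\subsection{The splitting function}

From now on $d\geq2$, and the well is $\Omega_f$, with $f\in\CI(\Sph)$ close to $1$ in $\cC^2$. It is the image of the unit ball under the diffeomorphism
\[
  \Phi_f(ry)=r\bigl(1+\chi_0(r)(f(y)-1)\bigr)y,
\]
where $\chi_0\in\CIc((\frac12,2))$ equals $1$ near $1$. We identify $\Sigma$ with $\Sph$ by means of $\Phi_f$, and set
\[
  \fm=y\cdot\nu>0,\qquad\dd\sigma=\fm\,\dd S=f^{d-1}\dd y.
\]
Write $y_1+iy_2=q=|q|e^{i\theta}$, and let $\Sph'=\{q\neq0\}\subset\Sph$. This set contains the equator $\cE=\{|q|=1\}$. A function is called \emph{symmetric} if it is invariant under the rotation $\theta\mapsto\theta+2\pi/3$.

Fix a nonzero $\psi\in\CIc((0,\frac12))$ with $\psi\geq0$, and define real functions $\phi_1,\phi_2$ by
\[
  \phi_1+i\phi_2=\psi(|x|)(x_1+ix_2).
\]

\begin{definition}[Admissible sets]
A set $\cU\subset\CI(\Sph;\R)$ of functions $\cC^2$-close to $1$ is \emph{admissible} if it is an open ball for the $\cC^{k_0}$ norm for some $k_0\geq2$, and if there is a circle $\gamma$ such that for all $f\in\cU$ the following holds: $\gamma$ avoids the Dirichlet spectrum of $\Omega_f$, it encloses exactly the two eigenvalues $\lambda_2^\Dir,\lambda_3^\Dir$, and $\sX_0(0)>0$.
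\end{definition}

We construct such a set in \S\ref{SBase}. For $f\in\cU$ and small $h$, formula \eqref{EqA} defines a $2\times2$ matrix $A(h,f)$. Put
\[
  B(h,f)\coloneqq A_{11}-A_{22}+2iA_{12}\sim\sum_{n\geq0}h^nB_n(f),\qquad\bB^j\coloneqq(B_0,\dots,B_{2j})\colon\cU\to\C^{2j+1}.
\]
Then
\begin{equation}\label{EqGap}
  \lambda_2^h=\tfrac12(\tr A-|B|),\qquad\lambda_3^h=\tfrac12(\tr A+|B|).
\end{equation}
By \S\ref{SsEff}, $M$ and $B$ are jointly smooth in $h\geq0$ and $f$ along finite-dimensional smooth families in $\cU$. In particular, taking Taylor coefficients in $h$ commutes with directional derivatives in $f$, which we denote by $D$. Directions $g$ and amplitudes $a$ will be real-valued.

\begin{lemma}[Variations]\label{LemmaVar}
Let $u_i=R_h(z)\phi_i$ and $\tilde u_i=h^{-1}u_i|_\Sigma$. For $g\in\CI(\Sph)$,
\begin{align}
  DM_{ik}[g]&=\int g\,\tilde u_i\tilde u_k\,\dd\sigma,\label{EqVar1}\\
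  \tfrac12D^2M_{ik}[g,g]&=\frac1{2h^2}\int_\Sph g^2\,\pa_r(r^{d-1}u_iu_k)|_{r=f}\,\dd y+\frac1{h^2}\int g\tilde u_k\,R_h(z)(\fm g\tilde u_i\delta_\Sigma)\,\dd\sigma.\label{EqVar2}
\end{align}
\end{lemma}
\begin{proof}
Fix $h>0$. The operator for $\Omega_{f+tg}$ is $P_h-h^{-2}W_t$, where $W_t=\chfun_{\Omega_{f+tg}}-\chfun_{\Omega_f}$. Call its resolvent $R^t$. Two applications of the resolvent identity give
\begin{equation}\label{EqResId}
  M_{ik}(f+tg)-M_{ik}(f)=h^{-2}\la W_tu_i,u_k\ra+h^{-4}\la R^tW_tu_i,W_tu_k\ra.
\end{equation}
We have $\int W_tv\,\dd x=\int_\Sph\int_f^{f+tg}v\,r^{d-1}\dd r\,\dd y$, and $u_i\in\cC^1(\R^d)$ by elliptic regularity. Expanding the inner integral to second order in $t$, the first term of \eqref{EqResId} yields \eqref{EqVar1} and the first term of \eqref{EqVar2}.

The embedding $H^1\subset\cC^{1/2}$ on radial segments shows that $\|W_t\|_{H^1\to H^{-1}}=\cO(t)$ and that $t^{-1}W_tu_i\to\fm gu_i\delta_\Sigma$ in $H^{-1}$. In particular, $R^t\to R_h(z)$ in norm from $H^{-1}$ to $H^1$. So the last term of \eqref{EqResId} is $t^2$ times the last term of \eqref{EqVar2}, up to $o(t^2)$.
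\end{proof}

By \eqref{EqExp}, $\tilde u_i$ is smooth down to $h=0$. Since $B$ is a smooth function of $(\sX_0,\sX_1)$, formulas \eqref{EqX} and \eqref{EqVar1} show that
\begin{equation}\label{Eqw}
  DB[g]=\int g\,w(h)\,\dd\sigma,\qquad w(h)\sim\sum_{n\geq0}h^nw_n,\quad w_n\in\CI(\Sph;\C).
\end{equation}
Each of $B_n$ and $w_n$ is built from finitely many Dirichlet problems and differential operators. Hence both depend continuously on $f\in\cU$ in the $\CI$ topology.

\begin{lemma}[Symmetric wells]\label{LemmaSym}
Let $f\in\cU$ be symmetric. Then $B(h,f)=0$ for all small $h$. The function $e=e_1+ie_2$ is a positive multiple of $\Pi_h(\phi_1+i\phi_2)$, and $w(h)=-h^{-2}e^2|_\Sigma$.
\end{lemma}
\begin{proof}
The symmetric matrices $\sX_0,\sX_1$ commute with the rotation of $\R^2$ by $2\pi/3$, so they are scalar. This proves the first two claims, and $A=\lambda I$ with $\lambda=\lambda(h)$. As $\sX_1-\lambda\sX_0=0$, we have
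\[
  DA=\sX_0^{-1/2}(D\sX_1-\lambda D\sX_0)\sX_0^{-1/2}.
\]
Inside $\gamma$, the function $u_i$ is $(\lambda-z)^{-1}\Pi_h\phi_i$ plus a holomorphic term. So $-\frac1{2\pi i}\oint_\gamma(z-\lambda)u_iu_k\,\dd z=-\Pi_h\phi_i\,\Pi_h\phi_k$. Now \eqref{EqVar1} gives $DA_{ik}[g]=-h^{-2}\int ge_ie_k\,\dd\sigma$.
\end{proof}

\subsection{High frequency limit of the second variation}

Fix $j\geq1$. For $a\in\CIc(\Sph')$ and $\xi\in\N$, the \emph{corrugation} with amplitude $a$ is
\[
  g_\xi(a)\coloneqq\xi^{-j}a\cos(\xi\theta).
\]
It satisfies $\|g_\xi(a)\|_{\cC^{j-1}}=\cO(\xi^{-1})$. We let the well and the amplitude vary in finite-dimensional affine families
\[
  f_p=f+\sum_lp_lv_l,\qquad a_t=a+\sum_lt_la_l,
\]
where $f\in\cU$, $v_l\in\CI(\Sph;\R)$ and $a_l\in\CIc(\Sph')$. An estimate holds \emph{in $\cC^1$} if it holds together with first derivatives in $(p,t)$ on a neighborhood of $(0,0)$ independent of $\xi$, uniformly for $z\in\gamma$.

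Define the following smooth functions on $\Sph'$, which depend on the well:
\[
  c_j=\frac\fm2\binom{1/2}j|\dd\theta|^{2j},\qquad c_j'=\frac\fm4\sum_\pm\sigma_{2j}(G_{2j+1})(\pm\dd\theta).
\]
By Lemma~\ref{LemmaSymb}, both are real and independent of $z$. The function $c_j$ is nowhere zero and has constant sign. We will not need any further information about $c_j'$.

\begin{lemma}[Linear and quadratic terms]\label{LemmaQuad}
Let $g=g_\xi(a_t)$. Then $DM_n(f_p)[g]=\cO(\xi^{-\infty})$ in $\cC^1$ for all $n$. For $n\leq2j$, the matrix $\frac12D^2M_n(f_p)[g,g]$ converges in $\cC^1$, as $\xi\to\infty$, to the coefficient of $h^n$ in
\[
  h^{2j-1}DM(f_p)\bigl[a_t^2(c_j+hc_j')\bigr].
\]
\end{lemma}
\begin{proof}
The first claim follows from \eqref{EqVar1} by integration by parts in $\theta$.

Each coefficient in the expansion in $h$ of the first term of \eqref{EqVar2} is the integral of $g^2$ against a smooth function, and so is $\cO(\xi^{-2j})$. By Proposition~\ref{PropRes} and Lemma~\ref{LemmaBound}, the second term has the expansion
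\begin{equation}\label{EqHess}
  \sum_{l\geq0}h^{l-1}\int g\tilde u_k\,G_l(\fm g\tilde u_i)\,\dd\sigma,
\end{equation}
in which $\tilde u_i,\tilde u_k$ are to be replaced by their Taylor series. Only the terms with $l\leq2j+1$ contribute to the coefficients of $h^n$ with $n\leq2j$. For these $l$ we have $G_l\in\Psi^{2j}$, by Lemma~\ref{LemmaSymb}.

For $G\in\Psi^{2j}$ and $b\in\CIc(\Sph')$, we have
\[
  G(be^{\pm i\xi\theta})=\xi^{2j}\sigma_{2j}(G)(\pm\dd\theta)\,be^{\pm i\xi\theta}+\cO(\xi^{2j-1})
\]
uniformly on $\Sph$, and likewise for derivatives in smooth parameters. Integrals of $e^{\pm2i\xi\theta}$ against elements of $\CIc(\Sph')$ are $\cO(\xi^{-\infty})$. Hence, for $b'\in\CIc(\Sph')$,
\[
  \xi^{-2j}\int b'\cos(\xi\theta)\,G\bigl(b\cos(\xi\theta)\bigr)\,\dd\sigma=\frac14\int bb'\sum_\pm\sigma_{2j}(G)(\pm\dd\theta)\,\dd\sigma+\cO(\xi^{-1}).
\]
In \eqref{EqHess}, the terms with $l<2j$ thus tend to $0$ coefficientwise. The sum of the terms with $l=2j$ and $l=2j+1$ tends to $h^{2j-1}\int a_t^2(c_j+hc_j')\tilde u_i\tilde u_k\,\dd\sigma$. It remains to use \eqref{EqVar1}.
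\end{proof}

\subsection{The nonlinear remainder}

High derivatives of a corrugation are large, so the terms beyond second order require an estimate.

\begin{lemma}[Cubic remainder]\label{LemmaCubic}
Let $j\geq19$, $n\leq2j$, and $g=g_\xi(a_t)$. Then, in $\cC^1$,
\[
  M_n(f_p+g)=M_n(f_p)+DM_n(f_p)[g]+\tfrac12D^2M_n(f_p)[g,g]+\cO(\xi^{-1}).
\]
\end{lemma}
\begin{proof}
Consider $F=f_p+\zeta\xi^{-6}a_t\cos(\xi\theta)$ for \emph{complex} parameters with $|p|,|t|<\delta$ and $|\zeta|<1$. We claim that, for small $\delta$ and large $\xi$, the matrix $M_n(F)$ extends holomorphically to this set, with
\begin{equation}\label{EqTame}
  |M_n(F)|\lesssim\xi^n.
\end{equation}
The function $f_p+g$ corresponds to $\zeta=\xi^{6-j}$. Given the claim, Cauchy's estimates bound the remainder in the lemma, and its first derivatives for $|p|,|t|<\delta/2$, by a constant times $\xi^n|\zeta|^3\leq\xi^{18-j}\leq\xi^{-1}$.

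To prove the claim, pull back all objects in \eqref{EqMn} to the unit ball by $\Phi_F$. This does not affect the $\phi_i$. Every coefficient $c(F)$ of $\Delta$, $\pa_\nu$, $\dd S$, $\kappa_l$ or $\Delta_l$ is then a smooth function of the point and of the $3$-jet of $F$. It extends holomorphically in the jet variables to a neighborhood of the jets of $f$. This defines the coefficients for complex $F$.

For $k\leq2j$, introduce the norms
\[
  \|u\|_{s,k}=\sum_{l=0}^k\xi^{-l}\|u\|_{H^{s+l}},\qquad[c]_k=\sum_{l=0}^k\xi^{-l}\|c\|_{\cC^{2+l}},
\]
where $s\in\{0,2\}$ on the ball and $s=\frac32$ on the sphere. The Leibniz rule gives $\|cu\|_{s,k}\lesssim[c]_k\|u\|_{s,k}$. Since $\|F-f\|_{\cC^{5+l}}\lesssim\delta+\xi^{l-1}$, the chain rule gives
\begin{equation}\label{EqCoeff}
  [c(F)-c(f)]_k\lesssim\delta+\xi^{-1},\qquad[c(F)]_k\lesssim1.
\end{equation}

Consider the pulled back Dirichlet problem $u\mapsto((-\Delta-z)u,u|_\Sph)$, with the norm $\|\cdot\|_{2,k}$ on its domain and $\|\cdot\|_{0,k}+\|\cdot\|_{3/2,k}$ on its target. For $F=f$, its inverse is bounded independently of $\xi$, by the elliptic estimate for each $l\leq k$. By \eqref{EqCoeff} and a Neumann series, the same holds for all our $F$ if $\delta$ is small and $\xi$ is large, and the inverse is holomorphic in $(p,t,\zeta)$. Therefore $\|u_i^\Dir\|_{2,k}\lesssim1$, and
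\begin{align*}
  \|\pa_\nu u\|_{3/2,k-1}&\lesssim\xi\|u\|_{2,k},&\|\Lambda b\|_{3/2,k-1}&\lesssim\xi\|b\|_{3/2,k},\\
  \|\kappa_lb\|_{3/2,k}&\lesssim\|b\|_{3/2,k},&\|\Delta_lb\|_{3/2,k-2}&\lesssim\xi^2\|b\|_{3/2,k},
\end{align*}
whenever the indices are nonnegative. Thus a factor of weight $l$ lowers $k$ by at most $l$ and costs at most $\xi^l$. Since $G_{n-1}$ has weight $n-1$, we obtain
\[
  \|G_{n-1}\pa_\nu u_i^\Dir\|_{L^2(\Sph)}\lesssim\xi^n\|u_i^\Dir\|_{2,n}\lesssim\xi^n.
\]
The other factor in \eqref{EqMn} is bounded in $L^2(\Sph)$ by the trace theorem, and $M_0(F)$ is bounded. This proves \eqref{EqTame}.
\end{proof}

For real $b\in\CIc(\Sph')$, set
\begin{equation}\label{EqQ}
  Q_j(f)[b]\coloneqq\int b\,\bigl(c_jw_0,\ c_jw_1+c_j'w_0\bigr)\,\dd\sigma\in\C^2.
\end{equation}
These are the coefficients of $h^{2j-1}$ and $h^{2j}$ in $h^{2j-1}DB[b(c_j+hc_j')]$. Below we split $\C^{2j+1}=\C^{2j-1}\times\C^2$.

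\begin{prop}[Effect of a corrugation]\label{PropCorr}
Let $f\in\cU$. As $\xi\to\infty$, the following hold.
\begin{enumerate}
\item For $j\geq1$ and $a,a'\in\CIc(\Sph')$,
\[
  \tfrac12D^2\bB^j(f)[g_\xi(a),g_\xi(a')]\to(0,Q_j(f)[aa']).
\]
\item For $j\geq J\coloneqq\max(19,k_0+1)$,
\[
  \bB^j\bigl(f_p+g_\xi(a_t)\bigr)\to\bB^j(f_p)+(0,Q_j(f_p)[a_t^2])\quad\text{in }\cC^1.
\]
\end{enumerate}
\end{prop}
\begin{proof}
The vector $\bB^j$ is a smooth function of the Taylor polynomial of degree $2j$ of $\sX=(\sX_0,\sX_1)$, and $\sX$ is linear in $M$. In the chain rule for $D^2\bB^j$, the terms containing first variations of $\sX$ tend to $0$ by Lemma~\ref{LemmaQuad}. The same lemma gives the limit of the remaining term. This proves (1) for $a=a'$, and the general case follows by polarization.

In (2), we have $f_p+g_\xi(a_t)\in\cU$ for small $p$ and large $\xi$, because $j>k_0$. By Lemmas~\ref{LemmaQuad} and~\ref{LemmaCubic}, the Taylor polynomial of $\sX(f_p+g_\xi(a_t))$ converges in $\cC^1$ to that of
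\[
  \sX(f_p)+h^{2j-1}D\sX(f_p)[a_t^2(c_j+hc_j')].
\]
Terms quadratic in the second summand are $\cO(h^{4j-2})$. They do not affect $\bB^j$, and the linear term is given by \eqref{EqQ}.
\end{proof}

\section{A nondegenerate well}\label{SBase}

We need $Q_j[a^2]$ to take every value in $\C^2$, for all $j$ at once. The following condition ensures this whatever the real functions $c_j'$ are.

\begin{definition}[Nondegeneracy]
We call $f\in\cU$ \emph{nondegenerate} if, for every $(\alpha,\beta)\in\C^2\setminus\{0\}$ and every real-valued function $s$ on $\cE$, the function $\Re\bigl(\alpha w_0+\beta(w_1+sw_0)\bigr)$ is positive somewhere on $\cE$.
\end{definition}

Fix a symmetric cutoff $\chi\in\CIc(\Sph';[0,1])$ which equals $1$ near $\cE$.

\begin{lemma}[Surjectivity]\label{LemmaOnto}
Let $f$ be nondegenerate and $j\geq1$. Then the real-linear maps $DB_0(f)$ and $a'\mapsto Q_j(f)[\chi a']$ are onto $\C$ and $\C^2$, respectively. For each $v\in\C^2$ there is $a\in\CIc(\Sph')$ such that $Q_j(f)[a^2]=v$ and $a'\mapsto Q_j(f)[aa']$ is onto $\C^2$.
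\end{lemma}
\begin{proof}
The claim about $DB_0$ follows from the case $\beta=0$ of the definition. Next consider the convex cone
\[
  \{Q_j(f)[\chi^2b]\colon b\in\CI(\Sph),\ b>0\}\subset\C^2.
\]
Apply the definition to $s=c_j'/c_j$ and to $(\operatorname{sgn}c_j)(\alpha,\beta)$, and let $b$ concentrate near the resulting point. This shows that every nonzero real-linear functional on $\C^2$ is positive somewhere on the cone. A convex cone with this property is all of $\C^2$. Given $v$, choose $b>0$ with $Q_j(f)[\chi^2b]=v$, and put $a=\chi\sqrt b$. The remaining claims hold because every $\chi^2b'$ can be written both as $\chi a'$ and as $aa'$.
\end{proof}

\begin{lemma}[A criterion]\label{LemmaCrit}
Suppose that $w_0\neq0$ on $\cE$, and let $\tau=\Im(w_1/w_0)$. Suppose further that for some constants $\tau_*\in\R$ and $\eta>0$,
\begin{equation}\label{EqCrit}
  |\arg(-e^{-2i\theta}w_0)|<\tfrac1{10},\qquad|\tau-\tau_*-\eta\sin3\theta|<\tfrac\eta4\qquad\text{on }\cE.
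\end{equation}
Then $f$ is nondegenerate.
\end{lemma}
\begin{proof}
The argument of $w_0$ takes every value, which settles the case $\beta=0$. For $\beta\neq0$, choose $\theta_0$ with $-\beta e^{2i\theta_0}\in i\R_+$, and put $\theta_k=\theta_0+k\pi/2$ for $0\leq k\leq3$. By the intermediate value theorem, there are $\theta_k'$ with $|\theta_k'-\theta_k|\leq\frac1{20}$ and $\beta w_0(\theta_k')\in(-1)^ki\R_+$. At $\theta_k'$ the term containing $s$ drops out, and
\[
  \Re\bigl(\alpha w_0+\beta(w_1+sw_0)\bigr)=(-1)^{k+1}|\beta w_0|\bigl(\Im(\alpha/\beta)+\tau\bigr).
\]
If none of these four numbers is positive, then
\begin{equation}\label{EqFour}
  \min\bigl(\tau(\theta_0'),\tau(\theta_2')\bigr)-\max\bigl(\tau(\theta_1'),\tau(\theta_3')\bigr)\geq0.
\end{equation}
However, $|\tau(\theta_k')-\tau_*-\eta\sin3\theta_k|<(\frac14+\frac3{20})\eta=\frac25\eta$. The values of $\sin3\theta_k$ are $\pm\sin3\theta_0$ for even $k$ and $\pm\cos3\theta_0$ for odd $k$, with both signs occurring. So the left side of \eqref{EqFour} is at most $\eta(\frac45-|\sin3\theta_0|-|\cos3\theta_0|)<0$, a contradiction.
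\end{proof}

\begin{prop}[Existence of nondegenerate wells]\label{PropBase}
Every neighborhood of $1$ in $\CI(\Sph)$ contains an admissible set $\cU$ whose center is symmetric and all of whose elements are nondegenerate.
\end{prop}
\begin{proof}
Consider the symmetric functions
\[
  f=1+\eps\varphi,\qquad\varphi=\Re(q^3)+|q|^2.
\]
We show that for small $\eps>0$ we have $\lambda_1^\Dir<\lambda_2^\Dir=\lambda_3^\Dir<\lambda_4^\Dir$, that $\sX_0(0)>0$ for a small circle $\gamma$ around $\lambda_2^\Dir$, and that \eqref{EqCrit} holds. Once $\eps$ and $\gamma$ are fixed, the conditions for admissibility and \eqref{EqCrit} are open in $\CI(\Sph)$. They then hold on a ball around $f$ for some $\cC^{k_0}$ norm, and Lemma~\ref{LemmaCrit} finishes the proof.

\pfstep{Step 1. The Dirichlet spectrum.} The second eigenspace of the unit ball, with eigenvalue $\lambda_0$, is spanned by functions $\mathsf j(r)y_i$, $1\leq i\leq d$, where $\mathsf j>0$ on $(0,1)$ and $\mathsf j'(1)\neq0$. By Hadamard's formula for multiple eigenvalues (see, e.g., \cite{He}), the derivatives in $\eps$ of the $d$ eigenvalues issuing from $\lambda_0$ are, up to a common positive factor, the eigenvalues of the matrix
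\[
  \Bigl(-\int_\Sph\varphi\,y_iy_k\,\dd y\Bigr)_{i,k}.
\]
The odd function $\Re(q^3)$ does not contribute. Since $\int y_1^4=3\int y_1^2y_2^2$, the matrix is diagonal, and its first two entries are equal and strictly smaller than any others.

Let $\cH$ be the space of functions which are multiplied by $e^{2\pi i/3}$ under $\theta\mapsto\theta+2\pi/3$. On $\cH$, the eigenvalue $\lambda_0$ is simple, with eigenfunction $\mathsf j(r)q$. It therefore continues smoothly in $\eps$ to an eigenvalue $\lambda$ on $\cH$, which is also an eigenvalue on the complex conjugate space. By the preceding computation, $\lambda=\lambda_2^\Dir=\lambda_3^\Dir<\lambda_4^\Dir$ for small $\eps>0$.

The projection of $\phi_1+i\phi_2\in\cH$ to the eigenspace of $\lambda$ in $\cH$ is nonzero for $\eps=0$, and so for small $\eps$. Hence $\sX_0(0)>0$. Let $U$ be the positive multiple of this projection with $\|U\|_{L^2}^2=2$. After pullback to the ball, $U$ is smooth in $\eps$ near $0$, and its value $U_0$ at $\eps=0$ is a positive multiple of $\mathsf j(r)q$.

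\pfstep{Step 2. Formulas for $w_0$ and $\tau$.} Fix a small $\eps>0$. In the well, the eigenfunction $e\in\cH$ of Lemma~\ref{LemmaSym} has the expansion $e=U+h\dot U+\cO(h^2)$. Differentiating the eigenvalue equation gives $(-\Delta-\lambda)\dot U\in\C U$. Integration over $\gamma$ shows that $e$ satisfies \eqref{EqBC}. So $\dot U|_\Sigma=-\pa_\nu U$, and
\[
  h^{-1}e|_\Sigma=-\pa_\nu U-h\bigl(\pa_\nu\dot U-\tfrac12\kappa_0\pa_\nu U\bigr)+\cO(h^2).
\]
By Lemma~\ref{LemmaSym}, we have on $\cE$
\[
  w_0=-(\pa_\nu U)^2,\qquad\tau=2\Im\frac{\pa_\nu\dot U}{\pa_\nu U}.
\]
As $\pa_rU_0$ is a nonzero real multiple of $e^{i\theta}$ on $\cE$, the first inequality in \eqref{EqCrit} holds for small $\eps$.

\pfstep{Step 3. Expansion of $\tau$ in $\eps$.} We write ``const'' for quantities that are independent of $\theta$ but may depend on $\eps$. The function $Z=x\cdot\nabla U$ satisfies $(-\Delta-\lambda)Z=2\lambda U$. Let $Y\in\cH$ be the component of $\dot U+Z$ orthogonal to $U$. Then
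\begin{equation}\label{EqY}
  (-\Delta-\lambda)Y\in\C U,\qquad Y\perp U,\qquad Y|_\Sigma=(x\cdot\nu-1)\pa_\nu U,
\end{equation}
and
\begin{equation}\label{EqTau}
  \frac\tau2=\Im\frac{\pa_\nu Y}{\pa_\nu U}-\Im\frac{\pa_\nu Z}{\pa_\nu U}+\text{const}.
\end{equation}
On $\Sigma$ we have $x\cdot\nu=1+\eps\varphi+\cO(\eps^2)$, and the tangential part of $x$ is $x_T=\eps\nabla_\Sph\varphi+\cO(\eps^2)$. Since $U|_\Sigma=0$, we have $\pa_\nu^2U=-\kappa_0\pa_\nu U$, and so
\[
  \pa_\nu Z=\bigl(1-\kappa_0\,x\cdot\nu\bigr)\pa_\nu U+x_T\cdot\nabla_\Sigma\pa_\nu U.
\]
On $\cE$ this gives
\begin{equation}\label{EqZ}
  \Im\frac{\pa_\nu Z}{\pa_\nu U}=\eps\pa_\theta\varphi+\cO(\eps^2)=-3\eps\sin3\theta+\cO(\eps^2).
\end{equation}

Because $\lambda$ is simple on $\cH$, also for $\eps=0$, problem \eqref{EqY} is uniquely solvable in $\cH$, and its solution is smooth in $\eps$. Hence $Y=\eps Y_0+\cO(\eps^2)$, where $Y_0$ solves the corresponding problem on the ball with boundary value $\varphi\,\pa_rU_0$. This is a constant multiple of
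\[
  \varphi q=\tfrac12q^4+\tfrac12(|q|^2-c)\bar q^2+\tfrac c2\bar q^2+|q|^2q,\qquad c\coloneqq\frac{\int_\Sph|q|^6}{\int_\Sph|q|^4}>0.
\]
The first term is a spherical harmonic of degree $4$, and the third is one of degree $2$. The second also has degree $4$: the only harmonics of degree $0$ or $2$ with angular dependence $e^{-2i\theta}$ are the multiples of $\bar q^2$, and it is orthogonal to these. By rotational covariance, the last term contributes only a constant to $\pa_rY_0/\pa_rU_0$ on $\cE$.

On harmonics of degree $\ell\geq2$, the number $\lambda_0$ lies below the Dirichlet spectrum of the ball. The Dirichlet-to-Neumann map at $\lambda_0$ thus acts on them as multiplication by
\[
  \Lambda_\ell=\min_{v(1)=1}\int_0^1\Bigl(|v'|^2+\frac{\ell(\ell+d-2)}{r^2}|v|^2-\lambda_0|v|^2\Bigr)r^{d-1}\dd r.
\]
In particular, $\Lambda_4\geq\Lambda_2$. On $\cE$ we obtain
\[
  \frac{\pa_rY_0}{\pa_rU_0}=\tfrac12\Lambda_4e^{3i\theta}+\tfrac12\bigl((1-c)\Lambda_4+c\Lambda_2\bigr)e^{-3i\theta}+\text{const}.
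\]
Together with \eqref{EqTau} and \eqref{EqZ}, this yields
\[
  \tau=\text{const}+\eta\sin3\theta+\cO(\eps^2),\qquad\eta=\eps\bigl(6+c(\Lambda_4-\Lambda_2)\bigr)\geq6\eps.
\]
So the second inequality in \eqref{EqCrit} holds for small $\eps>0$.
\end{proof}

\section{Construction of the wells}\label{SConstr}

Fix a set $\cU$ as in Proposition~\ref{PropBase}, inside the given neighborhood of $1$ and so small that all its wells are strictly convex. Let $J$ be as in Proposition~\ref{PropCorr}. We call $f\in\cU$ \emph{$j$-regular} if $D\bB^j(f)\colon\CI(\Sph;\R)\to\C^{2j+1}$ is onto.

\subsection{Prescribing Taylor coefficients}

\begin{lemma}[Initial step]\label{LemmaInit}
There is a $J$-regular $f_*\in\cU$ with $\bB^J(f_*)=0$.
\end{lemma}
\begin{proof}
Among the symmetric elements of $\cU$, choose $f_*$ so that the real rank $k$ of $D\bB^J(f_*)$ is maximal. By Lemma~\ref{LemmaSym}, $\bB^J(f_*)=0$. Suppose that $f_*$ is not $J$-regular. Then some nonzero functional $\ell(\zeta)=\Re\sum_{n\leq2J}\alpha_n\zeta_n$ annihilates the range of $D\bB^J(f_*)$. Choose $v_1,\dots,v_k$ whose images under $D\bB^J(f_*)$ form a basis of this range.

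We first note that
\begin{equation}\label{EqRank}
  \ell\bigl(D^2\bB^J(f_*)[g,g']\bigr)=0\qquad\text{if $g$ is symmetric and }D\bB^J(f_*)[g']=0.
\end{equation}
Indeed, otherwise the $k+1$ vectors $D\bB^J(f_*+tg)[v_l]$ and $t^{-1}D\bB^J(f_*+tg)[g']$ would have linearly independent limits as $t\to0$. This contradicts the maximality of $k$.

Let $j$ be minimal such that $\alpha_n=0$ for all $n>2j$. Since $DB_0(f_*)$ is onto, we have $j\geq1$ and $(\alpha_{2j-1},\alpha_{2j})\neq0$. By Lemma~\ref{LemmaOnto}, there is an amplitude $a'$ with
\begin{equation}\label{EqNonzero}
  \Re\bigl((\alpha_{2j-1},\alpha_{2j})\cdot Q_j(f_*)[\chi a']\bigr)\neq0.
\end{equation}
For $\xi\in3\N$, the corrugation $g=g_\xi(\chi)$ is symmetric. By \eqref{Eqw}, $D\bB^J(f_*)[g_\xi(a')]=\cO(\xi^{-\infty})$. So there are numbers $s_l=\cO(\xi^{-\infty})$ such that $g'=g_\xi(a')-\sum s_lv_l$ lies in the kernel of $D\bB^J(f_*)$.

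The terms $D^2\bB^J(f_*)[g,v_l]$ grow at most polynomially in $\xi$, by \eqref{EqVar2} and \eqref{EqHess}. Proposition~\ref{PropCorr}(1) therefore shows that the left side of \eqref{EqRank} tends to twice the number in \eqref{EqNonzero}. This is a contradiction.
\end{proof}

\begin{lemma}[Iteration step]\label{LemmaStep}
Let $j\geq J$, let $f\in\cU$ be $(j-1)$-regular, and let $v\in\C^2$ be arbitrary. Then there are $j$-regular functions $f'\in\cU$, arbitrarily close to $f$ in $\cC^{j-1}$, with
\[
  \bB^j(f')=(\bB^{j-1}(f),v).
\]
\end{lemma}
\begin{proof}
Choose an affine family $f_p$, $p\in\R^{4j-2}$, with $f_0=f$, such that $p\mapsto\bB^{j-1}(f_p)$ has invertible differential at $0$. By Lemma~\ref{LemmaOnto}, there is an affine family of amplitudes $a_t$, $t\in\R^4$, such that
\[
  Q_j(f)[a_0^2]=v-(B_{2j-1}(f),B_{2j}(f))
\]
and $t\mapsto Q_j(f)[a_t^2]$ has invertible differential at $0$.

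By Proposition~\ref{PropCorr}(2), the maps $T_\xi(p,t)=\bB^j(f_p+g_\xi(a_t))$ converge in $\cC^1$ near $(0,0)$ to
\[
  T(p,t)=\bB^j(f_p)+(0,Q_j(f_p)[a_t^2]).
\]
We have $T(0,0)=(\bB^{j-1}(f),v)$, and the differential of $T$ at $(0,0)$ is block triangular and invertible. By the inverse function theorem, for large $\xi$ there are points $(p_\xi,t_\xi)\to(0,0)$ at which $T_\xi$ takes the value $T(0,0)$ and has invertible differential. Take $f'=f_{p_\xi}+g_\xi(a_{t_\xi})$ with $\xi$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmBorel}}

By Lemma~\ref{LemmaInit} and the inverse function theorem, for small $s>0$ there is a $J$-regular $f_J\in\cU$ with $B_n(f_J)=s^{n+2}b_n$ for $n\leq2J$. Fix such an $s$. Choose $\eps>0$ so that $\cU$ contains the closed $\cC^{k_0}$-ball of radius $\eps$ around $f_J$ in $\CI(\Sph;\R)$. For $j>J$, Lemma~\ref{LemmaStep} successively yields $j$-regular functions $f_j\in\cU$ with
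\[
  B_n(f_j)=s^{n+2}b_n\quad(n\leq2j),\qquad\|f_j-f_{j-1}\|_{\cC^{j-1}}<2^{-j}\eps.
\]
They converge in $\CI(\Sph)$ to some $f\in\cU$. By continuity, $B_n(f)=s^{n+2}b_n$ for all $n$.

These coefficients are real, and the first nonzero one is positive. So the gap $|B(h,f)|$ has the same expansion as $B(h,f)$. Finally, $\lambda_k^h(s\Omega_f)=s^{-2}\lambda_k^{h/s}(\Omega_f)$, so the gap of the well $s\Omega_f$ has the expansion $\sum b_nh^n$. \qed

\subsection{Avoided crossings}

Let $\cA_j$ be the set of $f\in\cU$ for which there is an interval $I=[h_*-\delta,h_*+\delta]\subset(0,1/j)$, $\delta>0$, with the following property. For $k=2,3$ and all $h\in I$, the eigenvalue $\lambda_k^h<h^{-2}$ exists and is simple, and
\begin{equation}\label{EqCross}
  \bigl|\lambda_k^{h_*+\delta}-2\lambda_k^{h_*}+\lambda_k^{h_*-\delta}\bigr|>j\,\delta\,\omega(\delta),\qquad
  \bigl|\la u_k^{h_*+\delta},u_k^{h_*-\delta}\ra\bigr|<\tfrac12,
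\end{equation}
where $u_k^h$ is a real normalized eigenfunction.

As in the proof of Lemma~\ref{LemmaVar}, $\|\chfun_{\Omega_{f'}}-\chfun_{\Omega_f}\|_{H^1\to H^{-1}}\lesssim\|f'-f\|_{\cC^0}$. Hence $P_h$ is continuous in the norm resolvent sense with respect to $h\in I$ and $f\in\cC^0(\Sph)$. It follows that $\cA_j$ is open in $\cU$ for the $\cC^0$ norm.

\begin{lemma}[Inserting an avoided crossing]\label{LemmaCross}
Let $j\geq J$, and let $f\in\cU$ be $j$-regular with $\bB^j(f)=0$. Then there are $(j+1)$-regular functions $f'\in\cA_j$, arbitrarily close to $f$ in $\cC^{j-1}$, with $\bB^{j+1}(f')=0$.
\end{lemma}
\begin{proof}
\pfstep{Step 1. A transversal crossing.} Choose an affine subspace through $f$ on which $\bB^j$ is a local diffeomorphism, and fix a small $\eps>0$. For small $p\in\C$, let $f_p$ be the $j$-regular point of this subspace near $f$ with $\bB^j(f_p)=(0,\dots,0,p,\eps)$. By joint smoothness in $(h,p)$,
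\[
  h^{1-2j}B(h,f_p)=p+\eps h+h^2\mathsf R(h,p)
\]
with $\mathsf R$ smooth. By the implicit function theorem, the zeros of the right side near $(h,p)=(0,0)$ form a smooth curve $p=p(h)$ with $p(0)=0$. Fix a small $h_*\in(0,1/j)$, and put $p_*=p(h_*)$. Then
\[
  B(h_*,f_{p_*})=0,\qquad B'\coloneqq\pa_hB(h_*,f_{p_*})=h_*^{2j-1}(\eps+\cO(h_*))\neq0.
\]

For the well given by $f_{p_*}$ we have $B(h_*\pm\delta)=\pm\delta B'+\cO(\delta^2)$. By \eqref{EqGap}, the second differences in \eqref{EqCross} have absolute value $\delta|B'|+\cO(\delta^2)$. Moreover, the trace-free parts of $A(h_*\pm\delta)$, divided by $\delta$, tend to opposite nonzero matrices as $\delta\to0$. Their lower eigenvectors thus become orthogonal in the limit, and so do their upper ones. The basis $e_1,e_2$ is $L^2$-continuous at $h_*$. As $\omega(0+)=0$, we can therefore fix $\delta>0$ so small that both inequalities in \eqref{EqCross} hold.

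\pfstep{Step 2. Opening the gap.} Choose $p\in\C$ close to $p_*$ and outside the image of the curve $p(\cdot)$. Then $B(h,f_p)\neq0$ for all $h\in I$, so $\lambda_2^h$ and $\lambda_3^h$ are simple there. The strict inequalities \eqref{EqCross} persist. Thus $f_p\in\cA_j$. Taking $\eps$, $h_*$ and $p-p_*$ small makes $f_p$ as close to $f$ in $\CI$ as we wish.

\pfstep{Step 3. Restoring the vanishing.} The function $f_p$ is $(j-1)$-regular, and $\bB^{j-1}(f_p)=0$. Apply Lemma~\ref{LemmaStep} with $v=0$, first at level $j$ and then at level $j+1$. This gives a $(j+1)$-regular $f'$ with $\bB^{j+1}(f')=0$, arbitrarily close to $f_p$ in $\cC^{j-1}$. Since $\cA_j$ is open, we can ensure that $f'\in\cA_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmSharp}}

Start with $f_J=f_*$ from Lemma~\ref{LemmaInit}. For $j\geq J$, Lemma~\ref{LemmaCross} successively gives $(j+1)$-regular functions $f_{j+1}\in\cA_j$ with $\bB^{j+1}(f_{j+1})=0$. Having chosen $f_{j+1}$, pick $\eps_j\in(0,1)$ such that $\cA_j$ contains the closed $\cC^{k_0}$-ball of radius $\eps_j$ around $f_{j+1}$ in $\CI(\Sph;\R)$. For $j>J$ we require
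\[
  \|f_{j+1}-f_j\|_{\cC^{j-1}}<2^{-j}\min(\eps_J,\dots,\eps_{j-1}).
\]
Then the $f_j$ converge in $\CI(\Sph)$ to a function $f\in\bigcap_{j\geq J}\cA_j$, and $B_n(f)=0$ for all $n$. In particular, $\lambda_2^\Dir=\lambda_3^\Dir$. Let $I_j$ be an interval as in the definition of $\cA_j$, for this $f$.

The function $B(\cdot,f)$ is $\cO(h^\infty)$ and real-analytic for small $h>0$. It does not vanish on $I_j$ for large $j$, so its zeros are discrete. This proves (3).

Suppose that $\lambda$ is as in (1). By \eqref{EqConv} and continuity, $\lambda(h)\in\{\lambda_2^h,\lambda_3^h\}$ for small $h$. For large $j$, the function $\lambda$ thus agrees with a single one of these eigenvalues throughout $I_j=[h_*-\delta,h_*+\delta]$, since they are distinct there. Then \eqref{EqCross} gives
\[
  j\,\delta\,\omega(\delta)<\Bigl|\int_0^\delta\bigl(\lambda'(h_*+t)-\lambda'(h_*-\delta+t)\bigr)\,\dd t\Bigr|\leq C\delta\,\omega(\delta),
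\]
which is false for $j\geq C$.

Finally, suppose that $u_h$ is as in (2). The two eigenspaces are orthogonal on $I_j$, so by continuity $u_h$ belongs to the same eigenvalue throughout $I_j$. By \eqref{EqCross}, its values at the endpoints of $I_j$ have $L^2$-distance greater than $1$. Since $I_j\subset(0,1/j)$, this contradicts continuity at $h=0$. \qed

\end{document}
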